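\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dHR}{\operatorname{d}_{\mathrm{HR}}}
\newcommand{\dD}{\operatorname{d}_{\mathrm{D}}}
\newcommand{\drD}{\operatorname{d}_{\mathrm{rD}}}

\begin{document}

\title{Mutual dilations of unitary tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A13, 47A20, 46L07}
\keywords{Dilations, unitary tuples, Haagerup--R{\o}rdam distance,
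decomposition method}

\begin{abstract}
Gerhold, Pandey, Shalit and Solel proved that the Haagerup--R{\o}rdam
distance and the dilation distance between $d$-tuples of unitaries satisfy
\[
\dHR(u,v)\leq K\dD(u,v)^{1/2}
\]
with $K=56$. We give a short proof that does not use Voiculescu's theorem.
Dilating back and forth produces copies of $u$ and $v$ each of which is nearly
a direct summand of the other, and one line of Pe{\l}czy\'nski's decomposition
method finishes the argument. The proof gives $K=6$, and it also covers the
relaxed dilation distance of Gerhold and Shalit. A diagonal example shows that
the exponent $1/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $u=(u_1,\ldots,u_d)$ and $v=(v_1,\ldots,v_d)$ be tuples of unitaries. Call
$U$ a \emph{copy} of $u$, and write $U\sim u$, if $u_i\mapsto U_i$ extends to a
$*$-isomorphism $C^*(u)\to C^*(U)$. For $c>0$, the notation $u\prec cv$ means
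that there are copies $U\sim u$ on $\cH$ and $V\sim v$ on $\cK\supseteq\cH$ with
\begin{equation}\label{eq:dilation}
U_i=cP_\cH V_i\big|_\cH ,\qquad i=1,\ldots,d,
\end{equation}
where $P_\cH$ is the projection onto $\cH$. This forces $c\geq1$. If $c$ is
near $1$, then $\cH$ almost reduces $V$, so $U$ is almost a direct summand of
$V$. This suggests a question of Schr\"oder--Bernstein type.

\begin{problem}
Suppose that $u\prec cv$ and $v\prec cu$. How close in norm can copies of $u$
and $v$ on a common Hilbert space be?
\end{problem}

Gerhold, Pandey, Shalit and Solel answered this in \cite[Theorem 2.6]{GPSS21}.
In terms of the distances recalled below, they showed that
\begin{equation}\label{eq:GPSS}
\dHR(u,v)\leq 28\sqrt{1-c^{-2}}
\qquad\text{and}\qquad
\dHR(u,v)\leq 56\dD(u,v)^{1/2}.
\end{equation}
They used this to recover the theorems of Haagerup and R{\o}rdam \cite{HR95} and
of Gao \cite{Gao18} on norm continuous representations of noncommutative tori.
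Gerhold and Shalit \cite[Theorem 2.1]{GS24} later streamlined the proof and
obtained $\dHR\leq10\drD^{1/2}$ for a smaller, relaxed distance $\drD$. Both
proofs extend the representations to all of $B(\cH)$, compose three of them,
follow the resulting error terms through block matrices on $\cH^8$, and absorb a
leftover summand by Voiculescu's noncommutative Weyl--von Neumann theorem.

A version for one-parameter unitary groups is proved in
\cite[Theorem 1.4]{GS23}. There a stronger notion of equivalence lets one assume
that both dilations involve the same pair of representations. The block
computation is similar, but the leftover summand $z$ is absorbed using only the
unitary equivalence of $z\oplus z$ and $z$. This is the earlier argument closest
to ours. (A further work from 2026 is mentioned in \cite[Section 1.1]{GSS25}. We
have not seen it, and our comparisons are with the three proofs just described.)

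The goal of this note is to prove \eqref{eq:GPSS} without the block computation
and without Voiculescu's theorem.

\subsection*{Some definitions and notation}

Hilbert spaces are separable. Operations on tuples are performed entrywise, and
$\|A\|=\max_i\|A_i\|$. The \emph{Haagerup--R{\o}rdam distance} and the
\emph{dilation distance} of \cite{GPSS21} are
\begin{align*}
\dHR(u,v)&=\inf\{\|U-V\| : U\sim u \text{ and } V\sim v
\text{ act on the same space}\},\\
\dD(u,v)&=\log\max\{c(u,v),c(v,u)\},
\end{align*}
where $c(u,v)=\inf\{c:u\prec cv\}\in[1,\infty]$.

Write $u\prec_\delta v$ if there are $U\sim u$ on $\cH$ and $V\sim v$ on
$\cK\supseteq\cH$ such that $\|U-P_\cH V|_\cH\|\leq\delta$. The \emph{relaxed
dilation distance} of \cite{GS24} is
\[
\drD(u,v)=\inf\{\delta : u\prec_\delta v \text{ and } v\prec_\delta u\}.
\]
If \eqref{eq:dilation} holds, then $\|U-P_\cH V|_\cH\|=1-c^{-1}\leq\log c$. Hence
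\begin{equation}\label{eq:relax}
u\prec cv\ \Longrightarrow\ u\prec_{1-c^{-1}}v,
\qquad\text{and}\qquad \drD\leq\dD .
\end{equation}

For operator tuples $A$ and $B$, possibly on different spaces, write
$A\approx_\eps B$ if $\|WAW^*-B\|\leq\eps$ for some unitary $W$. We write $\cong$
for $\approx_0$, which is unitary equivalence. The relation $\approx_\eps$ is
symmetric, and for uniformly bounded tuples it plainly obeys two rules:
\begin{gather}
A\approx_\eps B\approx_\eta C\ \Longrightarrow\ A\approx_{\eps+\eta}C,
\label{eq:add}\\
A_n\approx_\eps B_n\text{ for all }n\ \Longrightarrow\
\textstyle\bigoplus_nA_n\approx_\eps\bigoplus_nB_n.
\label{eq:sum}
\end{gather}
The direct sum of countably many copies of $A$ with itself is denoted
$A^\infty=A\oplus A\oplus\cdots$.

The main proof uses two textbook facts about unital completely positive (UCP)
maps \cite[Theorems 7.5 and 4.1]{Pau02}, both of which are also used in
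\cite{GPSS21,GS24}.
\begin{itemize}
\item \emph{Arveson's extension theorem.} A UCP map into $B(\cH)$ from a unital
C*-subalgebra of $B(\cH')$ extends to a UCP map $B(\cH')\to B(\cH)$.
\item \emph{Stinespring's theorem.} A UCP map from a separable unital C*-algebra
into $B(\cH)$ has the form $P_\cH\rho(\cdot)|_\cH$, where $\rho$ is a unital
$*$-representation on a separable space $\cK\supseteq\cH$.
\end{itemize}

\subsection*{Summary of the main results}

In Theorem \ref{thm:main} we prove
\[
\dHR(u,v)\leq6\drD(u,v)^{1/2}\leq6\dD(u,v)^{1/2},
\]
together with a bound that implies the first inequality in \eqref{eq:GPSS}. This
contains \cite[Theorem 2.6]{GPSS21} and \cite[Theorem 2.1]{GS24}.

The idea is to keep dilating. We dilate a copy of $u$ to a copy of $v$, that to
a new copy of $u$, and so on. The sum of the even terms and the sum of the odd
terms are then nearly direct summands of each other. After ampliation,
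Pe{\l}czy\'nski's decomposition method from Banach space theory \cite{Pel60}
shows that they are nearly unitarily equivalent. Back-and-forth constructions
and the decomposition method are both classical; our contribution is to combine
them here. The norm estimate in Lemma \ref{lem:step} is a variant of the one in
\cite{GS23,GS24}.

In Section \ref{sec:sharp} we show that the exponent $1/2$ is optimal for every
$d$ and that the best constant lies between $\sqrt2$ and $3\sqrt2$. We also
record the resulting estimate for noncommutative tori.

\section{From dilations to norm approximation}\label{sec:main}

\begin{lemma}\label{lem:step}
Suppose that $u\prec_\delta v$. Then for every $U\sim u$ there are $V\sim v$ and
a tuple of contractions $Z$ such that $\|V-U\oplus Z\|\leq2\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $U$ act on $\cH$, and let $U'$ on $\cH'$ and $V'$ on $\cK'\supseteq\cH'$ be
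copies witnessing $u\prec_\delta v$. Extend the $*$-isomorphism $U'\mapsto U$ to
a UCP map $\phi\colon B(\cH')\to B(\cH)$. Let $\rho$ be a Stinespring
representation, on $\cK\supseteq\cH$, of the UCP map
$b\mapsto\phi(P_{\cH'}b|_{\cH'})$ on $C^*(V')$. Adding the identity
representation as a summand, we may take $\rho$ to be faithful. Put
$V=\rho(V')\sim v$ and $P=P_\cH$. Since $\phi$ is contractive,
\[
\bigl\|U-PV|_\cH\bigr\|=\bigl\|\phi\bigl(U'-P_{\cH'}V'|_{\cH'}\bigr)\bigr\|
\leq\delta .
\]

Let $Z$ be the compression of $V$ to $\cK\ominus\cH$. Fix $i$ and put
$E=V_i-U_i\oplus Z_i$. For a unit vector $h\in\cH$, both $U_ih\in\cH$ and $V_ih$
are unit vectors, so
\[
\|Eh\|^2=2-2\re\langle V_ih,U_ih\rangle
=2\re\langle(U_i-PV_i)h,U_ih\rangle\leq2\delta .
\]
The same computation applies to the adjoints, and therefore
\begin{equation}\label{eq:rowcol}
\|EP\|\leq\sqrt{2\delta},\qquad\|PE\|\leq\sqrt{2\delta}.
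\end{equation}
By the choice of $Z$ we have $EP^\perp=PEP^\perp$, whence
\[
\|E\|^2=\|EPE^*+EP^\perp E^*\|\leq\|EP\|^2+\|PE\|^2\leq4\delta.\qedhere
\]
\end{proof}

The next lemma is the decomposition method, with the errors counted.

\begin{lemma}\label{lem:decomp}
Let $U,V,Y,Z$ be operator tuples with $U\cong U\oplus U$ and $V\cong V\oplus V$.
If $V\approx_\eps U\oplus Y$ and $U\approx_\eps V\oplus Z$, then
$U\approx_{3\eps}V$.
\end{lemma}

\begin{proof}
We have
\[
U\ \approx_\eps\ V\oplus Z\ \cong\ V\oplus(V\oplus Z)\ \approx_\eps\
(U\oplus Y)\oplus U\ \cong\ U\oplus Y\ \approx_\eps\ V,
\]
where the middle step is the direct sum \eqref{eq:sum} of the two hypotheses.
Now apply \eqref{eq:add}.
\end{proof}

\begin{theorem}\label{thm:main}
For all $d$-tuples of unitaries $u$ and $v$,
\[
\dHR(u,v)\leq6\drD(u,v)^{1/2}\leq6\dD(u,v)^{1/2}.
\]
Moreover, if $u\prec cv$ and $v\prec cu$, then
$\dHR(u,v)\leq6\sqrt{1-c^{-1}}\leq6\sqrt{1-c^{-2}}$.
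\end{theorem}

\begin{proof}
Suppose that $u\prec_\delta v$ and $v\prec_\delta u$, and put
$\eps=2\sqrt\delta$. By \eqref{eq:relax}, all the assertions follow once we show
that $\dHR(u,v)\leq3\eps$.

Start with $X_0=u$ and apply Lemma \ref{lem:step} repeatedly, exchanging the
roles of $u$ and $v$ each time. This gives tuples $X_0,X_2,\ldots\sim u$ and
$X_1,X_3,\ldots\sim v$, and tuples of contractions $Z_n$, such that
\begin{equation}\label{eq:tower}
X_{n+1}\approx_\eps X_n\oplus Z_n,\qquad n=0,1,2,\ldots
\end{equation}
Put
\[
U=(X_0\oplus X_2\oplus\cdots)^\infty,\qquad
V=(X_1\oplus X_3\oplus\cdots)^\infty .
\]
Then $U\cong U\oplus U$ and $V\cong V\oplus V$. Also $U\sim u$ and $V\sim v$,
because a direct sum of faithful representations is faithful. Summing
\eqref{eq:tower} over the even $n$, and then over the odd $n$, we get from
\eqref{eq:sum} that
\[
V\approx_\eps U\oplus(Z_0\oplus Z_2\oplus\cdots)^\infty,\qquad
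U\approx_\eps V\oplus(X_0\oplus Z_1\oplus Z_3\oplus\cdots)^\infty .
\]
By Lemma \ref{lem:decomp} there is a unitary $W$ with $\|WUW^*-V\|\leq3\eps$.
Since $WUW^*\sim u$, we conclude that $\dHR(u,v)\leq3\eps$.
\end{proof}

\section{Optimality and noncommutative tori}\label{sec:sharp}

The optimality of the exponent was deduced in \cite[Remark 2.7]{GPSS21} from
estimates for rotation algebras. Diagonal matrices already suffice.

\begin{example}\label{ex:sharp}
Let $n\geq3$, $\omega=e^{i\pi/n}$ and
$a=\operatorname{diag}(1,\omega^2,\ldots,\omega^{2n-2})$. Put $u=(a,\ldots,a)$
and $v=\omega u$. Since $\omega^2u\cong u$, the tuple
$\omega u\oplus\overline\omega u$ is a copy of $v$. Its compression to the
subspace $\{h\oplus h:h\in\mathbb C^n\}$ is unitarily equivalent to
$\cos(\pi/n)u$. Thus $u\prec cv$ with $c=1/\cos(\pi/n)$, and multiplying by
$\omega$ gives $v\prec cu$. Hence
\[
\dD(u,v)\leq-\log\cos(\pi/n)=(1+o(1))\frac{\pi^2}{2n^2}.
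\]
On the other hand, let $U\sim u$ and $V\sim v$ act on the same space. The point
$1$ is isolated in the spectrum of $U_1$, so $U_1h=h$ for some unit vector $h$.
The spectrum of the unitary $V_1$ consists of the odd powers of $\omega$, so
$\|U-V\|\geq\|(1-V_1)h\|\geq|1-\omega|$. Hence
\[
\dHR(u,v)\geq|1-\omega|=(1+o(1))\frac{\pi}{n}.
\]
Letting $n\to\infty$, we see that for every $d$ the inequality
$\dHR\leq K\dD^{\alpha}$ fails for all $K$ when $\alpha>1/2$, and that it
requires $K\geq\sqrt2$ when $\alpha=1/2$.
\end{example}

\begin{remark}
One more classical result lowers the constant $6$ to $3\sqrt2$. Parrott's
theorem \cite{Par78} states that if the first row and the first column of a
$2\times2$ operator matrix have norm at most $\eta$, then the remaining entry can
be chosen so that the whole matrix has norm at most $\eta$. By
\eqref{eq:rowcol}, we may therefore choose $Z$ in Lemma \ref{lem:step} so that
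$\|V-U\oplus Z\|\leq\sqrt{2\delta}$. Then $\|Z\|\leq1+\sqrt{2\delta}$, and a
uniform bound is all that the proof of Theorem \ref{thm:main} requires of the
$Z_n$. So the best constant $K$ in $\dHR\leq K\dD^{1/2}$ satisfies
$\sqrt2\leq K\leq3\sqrt2$. We do not know its value.
\end{remark}

For a real antisymmetric $d\times d$ matrix $\Theta=(\theta_{k,\ell})$, let
$u_\Theta$ be the universal unitary tuple with
$u_\ell u_k=e^{i\theta_{k,\ell}}u_ku_\ell$. The following corollary replaces the
constant $28$ of \cite[Corollary 5.5]{GPSS21} by $3$. Its proof is the only place
where we use a result of that paper.

\begin{corollary}
For all real antisymmetric $d\times d$ matrices $\Theta$ and $\Theta'$,
\[
\dHR(u_\Theta,u_{\Theta'})\leq3\|\Theta-\Theta'\|^{1/2}.
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 5.4]{GPSS21},
$\dD(u_\Theta,u_{\Theta'})\leq\frac14\|\Theta-\Theta'\|$. Apply Theorem
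\ref{thm:main}.
\end{proof}

\end{document}
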